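\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}

\title{On Splitting Several Sets Equitably among Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the ground set of a matroid be a disjoint union of $k$ bases, and let $S_1,\dots,S_\ell$ be disjoint sets of elements. Akrami, Liu, Raj and V\'egh conjectured that some partition into $k$ bases divides all these sets evenly, up to an error that depends only on $\ell$. This is known for $\ell\le2$. For every fixed $\ell$ and every matroid, we obtain the error $O(\log\sigma\log\log\sigma)$, where $\sigma$ is the average number of elements of $S_1\cup\dots\cup S_\ell$ per base. The bound does not otherwise depend on the rank or on $k$.
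\end{abstract}

\section{Introduction}

Partitions of a matroid into bases that are fair in some additional sense have received much attention lately, both in matroid theory \cite{ALRV,BLRT,OS} and in fair division \cite{BB}. This paper is about partitions that are fair with respect to several sets at once.

The starting point is a conjecture of Fekete and Szab\'o \cite{FS}. It says that if the ground set is a disjoint union of bases and $S$ is any set, then the bases can be chosen so that their intersections with $S$ differ in size by at most one. It would follow from Gabow's open conjecture on serial exchanges \cite{Gabow}. Akrami, Liu, Raj and V\'egh \cite{ALRV} proved it directly, obtained a constant error for two sets, and proposed the following extension.

\begin{conjecture}[{\cite[Conjecture 1.5]{ALRV}}]\label{conj}
There is a function $f$ with the following property. If the ground set of a matroid is a disjoint union of $k$ bases and $S_1,\dots,S_\ell$ are disjoint subsets, then there is a partition into bases $B_1,\dots,B_k$ with $\bigl||B_i\cap S_j|-|S_j|/k\bigr|\le f(\ell)$ for all $i$ and $j$.
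\end{conjecture}

They point out that their method does not appear to give a bound even for $\ell=3$. The difficulty lies in asking for a complete partition. A single balanced base can be found by iterative rounding \cite{KLS}. Partitions into two bases, however, correspond to common bases of the matroid and its dual, and a small change may force exchanges along a long alternating cycle. Moreover, Larson \cite{Larson} showed that single exchanges need not connect all such partitions.

The closest later results concern one weight function. Oki and Schwarcz \cite{OS} balanced arbitrary nonnegative weights up to the largest weight in matroids representable in characteristic zero, and B\'erczi, Liu, Reis and Tarnawski \cite{BLRT} did so in all matroids. For three or more sets in a general matroid, we know of no published bound that is sublinear in the sizes of the sets.

\paragraph{Our Contribution.}
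We prove Conjecture~\ref{conj} up to an almost logarithmic factor.

\begin{theorem}\label{thm:main}
For every $\ell$ there is a constant $C_\ell$ with the following property. Let the ground set of a matroid be a disjoint union of $k$ bases, let $S_1,\dots,S_\ell$ be disjoint subsets, and let $\sigma=\max\{16,\sum_j|S_j|/k\}$. Then there is a partition into bases $B_1,\dots,B_k$ such that
\[
\bigl||B_i\cap S_j|-|S_j|/k\bigr|\le C_\ell\ln\sigma\ln\ln\sigma\qquad\text{for all $i$ and $j$.}
\]
\end{theorem}

Note that $\sum_j|S_j|/k$ is at most the rank and can be far smaller. Overlapping sets are covered by passing to the atoms that they generate. We do not remove the dependence on $\sigma$, so Conjecture~\ref{conj} itself remains open. We make no claim about running time.

The main case is $k=2$. We cut the ground set into pieces in which fractional solutions can be rounded with logarithmic error, and we improve the partition inside one piece at a time. The cuts cost much more than the error we are aiming for, so we must show that the pieces keep enough freedom to pay for them. To this end we first find a partition that is very \emph{unbalanced} in all directions. It serves as a certificate of that freedom throughout the descent to a balanced partition.

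\paragraph{Overview.}
Section~\ref{sec:prelim} introduces pairs of matroids and the known results that we use. Section~\ref{sec:sym} shows that a pair of nearly equal matroids behaves much like a single matroid. In Section~\ref{sec:round} we decompose a pair into pieces that admit rounding. Section~\ref{sec:descent} carries out the descent from a given unbalanced partition, first at one scale and then at all scales. Section~\ref{sec:final} finds the unbalanced partition and proves Theorem~\ref{thm:main}.

\paragraph{Notation.}
Let $\cJ$ be the family of nonempty subsets of $\{1,\dots,\ell\}$. For $J\in\cJ$ and $y\in\R^\ell$, put $S_J=\bigcup_{j\in J}S_j$ and $y[J]=\sum_{j\in J}y_j$. A set is \emph{$J$-pure} if it is contained in $S_J$ or disjoint from it. For a pair $X=(X_1,X_2)$ of disjoint sets and a set $P$, the vector $z_X(P)\in\Z^\ell$ has coordinates
\[
|X_1\cap P\cap S_j|-|X_2\cap P\cap S_j|.
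\]
We write $z_X$ when $P$ is the whole ground set. We fix $N\ge\max\{16,\sum_j|S_j|\}$ and put $\lambda=\ln N\ln\ln N$. Implicit constants depend only on $\ell$ unless we say otherwise.

\section{Preliminaries}\label{sec:prelim}

Let $I=(M_1,M_2)$ be a pair of matroids on a set $R$, with rank functions $r_1,r_2$. A \emph{solution} is a partition $X=(X_1,X_2)$ of $R$ in which $X_i$ is a base of $M_i$. We call $I$ an \emph{instance} if it has a solution, and let $Z(I)$ be the set of vectors $z_X$ over all solutions. The \emph{slack} of $U\subseteq R$ is
\[
\delta(U)=r_1(U)+r_2(U)-|U|.
\]
Given a solution, we have $\delta=\delta_1+\delta_2$, where $\delta_i(U)=r_i(U)-|X_i\cap U|\ge0$. Thus $\delta$ is nonnegative, integral and submodular, and $\delta(\emptyset)=\delta(R)=0$.

A \emph{chain} is a sequence $\emptyset=U_0\subset\dots\subset U_p=R$. Its \emph{pieces} are the sets $U_i\setminus U_{i-1}$, and its \emph{cost} is $\sum_i\delta(U_i)$. Put $g=r_1-r_2$. The \emph{asymmetry} $\beta=\beta(I)$ is the maximum of $\sum_i|g(U_i)-g(U_{i-1})|$ over all chains. It is $0$ when $M_1=M_2$.

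For a solution $X$ we have $|X_1\cap U|-|X_2\cap U|=g(U)-\delta_1(U)+\delta_2(U)$. Hence, if $U_0\subset\dots\subset U_p$ are any nested sets with $J$-pure differences, then
\begin{equation}\label{eq:imb}
\bigl|z_X(U_p\setminus U_0)[J]\bigr|\le\beta+2\sum_{i=0}^p\delta(U_i).
\end{equation}

For $\pi\in\R^R$, list the elements as $e_1,e_2,\dots$ in nonincreasing order of $\pi$, and let $U_i=\{e_1,\dots,e_i\}$. The Lov\'asz extension \cite{Lovasz} of a set function $f$ with $f(\emptyset)=0$ is $\hat f(\pi)=\sum_i\pi(e_i)(f(U_i)-f(U_{i-1}))$. It is continuous and piecewise linear, and it is convex if $f$ is submodular. In particular, $\hat r_i(\pi)$ is the largest $\pi$-weight of a base of $M_i$, and
\begin{equation}\label{eq:lip}
|\hat g(\pi)-\hat g(\pi')|\le\beta\|\pi-\pi'\|_\infty .
\end{equation}
The \emph{volume} of $\pi$ is
\[
\vol(\pi)=\hat\delta(\pi)=\int_{-\infty}^\infty\delta(\{\pi>\theta\})\,d\theta .
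\]
It is positively homogeneous and is unchanged when a constant is added to $\pi$. Both $\vol(\pi+\pi')$ and $\vol(\max(\pi,\pi'))$ are at most $\vol(\pi)+\vol(\pi')$.

We use the following form of the matroid intersection theorems, applied to $M_1$ and the dual of $M_2$.

\begin{theorem}[Edmonds \cite{Edmonds70}, Frank \cite{Frank}]\label{thm:mi}
The convex hull of the vectors $\mathbf 1_{X_1}$ over all solutions consists of those $x$ in the base polytope of $M_1$ for which $\mathbf 1-x$ is in the base polytope of $M_2$. For every $h\in\R^R$ there are a solution $X$ and $\pi_1,\pi_2\in\R^R$ with $\pi_1-\pi_2=h$ and $\pi_i(X_i)=\hat r_i(\pi_i)$ for $i=1,2$.
\end{theorem}

\begin{theorem}[Stromquist--Woodall \cite{SW}]\label{thm:sw}
Given $p$ finite nonatomic measures on an interval and $\alpha\in[0,1]$, some union of at most $p$ intervals has exactly an $\alpha$ fraction of each measure.
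\end{theorem}

\begin{corollary}\label{cor:signs}
For $y_1,\dots,y_n\in\R^\ell$ there are signs $\epsilon_1,\dots,\epsilon_n$ with $O(1)$ sign changes such that $\|\sum_i\epsilon_iy_i\|\le4\ell\max_i\|y_i\|$ in every norm.
\end{corollary}
\begin{proof}
Spread $y_i$ uniformly over $[i-1,i]$, and apply Theorem~\ref{thm:sw} with $\alpha=1/2$ to the positive and negative parts of the coordinates. This gives coefficients in $[-1,1]$ for which the combination vanishes. At most $4\ell$ of them differ from $\pm1$. Round those to the nearest sign.
\end{proof}

\section{Nearly symmetric instances}\label{sec:sym}

\subsection{Cutting and reversing}

For a solution $X$ and $P\subseteq R$, let $I[P,X]$ be the instance on $P$ with matroids $(M_i/(X_i\setminus P))|P$. The restriction of $X$ to $P$ is a solution of it. Replacing this restriction by another solution of $I[P,X]$ gives a solution of $I$. Such a change keeps $|X_1\cap P|$ fixed, so it keeps $z_X[J]$ fixed if $P$ is $J$-pure.

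\begin{lemma}\label{lem:cut}
Let $\delta'$ be the slack function of $I[P,X]$.
\begin{enumerate}
\item[(a)] $\delta'(U\cap P)\le\delta(U)$ for all $U\subseteq R$.
\item[(b)] If $P=F'\setminus F$ with $F\subseteq F'$, then $\delta(F\cup U)\le\delta'(U)+\delta(F)+\delta(F')$ for all $U\subseteq P$.
\item[(c)] If $\cC$ is a chain and $X^P$ is an arbitrary solution for each piece $P$, then $\sum_P\beta(I[P,X^P])\le\beta+2\cost(\cC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\delta_i(U)$ is the rank gained by adding $U\setminus X_i$ to $X_i\cap U$. The number $\delta_i'(U\cap P)$ is the rank gained by adding a subset of the former set to a superset of the latter. This gives (a).

Let $P=F'\setminus F$, $A^-=X_i\cap F$ and $A^+=X_i\setminus F'$. The $i$-th rank function of $I[P,X]$ is
\[
r_i'(U)=r_i(F\cup U)-r_i(F)+a_i(U)-b_i(U),
\]
where
\begin{align*}
a_i(U)&=\delta_i(F)-\bigl(r_i(U\cup F)-r_i(U\cup A^-)\bigr),\\
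b_i(U)&=|A^+|-\bigl(r_i(U\cup A^-\cup A^+)-r_i(U\cup A^-)\bigr).
\end{align*}
Both functions vanish at $\emptyset$ and are nondecreasing by submodularity. Also $a_i(P)\le\delta_i(F)$, and $b_i(P)\le\delta_i(F')$ because $P\cup A^-\cup A^+$ contains the base $X_i$. Summing over $i$ gives (b). Along a chain of subsets of $P$, the variation of $r_1'-r_2'$ exceeds that of $U\mapsto g(F\cup U)$ by at most $\delta(F)+\delta(F')$. Concatenating such chains over the pieces gives (c).
\end{proof}

A \emph{decomposition at $X$} is an ordered partition of $R$ obtained as follows. Start with the single piece $R$. Repeatedly replace a piece $P$ by two sets $U$ and $P\setminus U$, in this order, and pay the slack of $U$ in $I[P,X]$. The \emph{price} is the total payment. We identify a piece $P$ with the instance $I[P,X]$. By Lemma~\ref{lem:cut} and induction, a decomposition of price $b$ has two properties:
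\begin{equation}\label{eq:dec}
\sum_P\beta(P)\le\beta+2b,\qquad\text{and every union of initial pieces has slack at most $b$ in $I$.}
\end{equation}
The pieces of a chain form a decomposition whose price is at most the cost of the chain.

In a single matroid the two bases can be swapped. The next lemma says that this remains almost possible inside pieces. It is a variant of an exchange theorem of Oki and Schwarcz \cite{OS}, whose proof also uses weight splitting.

\begin{lemma}\label{lem:flip}
Let $X$ be a solution, and let $W$ be a union of pieces of a chain $\cC$. By changes inside the pieces contained in $W$, one can obtain a solution in which all but at most $3\beta+6\cost(\cC)$ elements of $W$ have changed sides.
\end{lemma}
\begin{proof}
Suppose first that $W=R$ is the only piece. Apply Theorem~\ref{thm:mi} to $h=\mathbf 1_{X_2}$, obtaining $X'$, $\pi_1$ and $\pi_2$. By \eqref{eq:lip},
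\begin{align*}
|X_1'\cap X_2|&=\hat r_1(\pi_1)+\hat r_2(\pi_2)-\pi_2(R)
\ge\hat r_2(\pi_1)+\hat r_1(\pi_2)-\pi_2(R)-\beta\\
&\ge\pi_1(X_2)+\pi_2(X_1)-\pi_2(R)-\beta=|X_2|-\beta .
\end{align*}
As $|X_1'|\le|X_2|+\beta$, at most $3\beta$ elements keep their side. In general, treat the pieces one after another and use Lemma~\ref{lem:cut}(c).
\end{proof}

We call this operation \emph{reversing} $W$.

\subsection{Widths and separating functions}

The \emph{width} $\mu_J=\mu_J(I)$ is the least cost of a chain with $J$-pure pieces. We show that the widths determine how far $Z(I)$ extends in each direction.

Every $h\in\R^\ell$ has a \emph{level expansion} $h=\sum_Jc_J\mathbf 1_J$ with at most $\ell$ terms, one for each pair $a<b$ of consecutive distinct values among $0,h_1,\dots,h_\ell$. If $a\ge0$, the term has $J=\{j:h_j\ge b\}$ and $c_J=b-a$. If $b\le0$, it has $J=\{j:h_j\le a\}$ and $c_J=a-b$.

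\begin{lemma}\label{lem:width}
\begin{enumerate}
\item[(a)] Every solution satisfies $|z_X[J]|\le2\mu_J+\beta$.
\item[(b)] For every $h\in\R^\ell$ there is a solution with $h\cdot z_X\ge\frac12\max_J|c_J|\mu_J-\beta\|h\|_\infty$.
\end{enumerate}
In particular, some solution has $z_X[J]\ge\mu_J/2-\beta$, and hence $\mu_J\le2N+2\beta$.
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:imb}. For (b), view $h$ as the function that equals $h_j$ on $S_j$ and $0$ elsewhere, and apply Theorem~\ref{thm:mi}. With $V=\vol(\pi_1)+\vol(\pi_2)$,
\[
h\cdot z_X=\sum_{i=1}^2\bigl(2\hat r_i(\pi_i)-\pi_i(R)\bigr)=V+\hat g(\pi_1)-\hat g(\pi_2)\ge V-\beta\|h\|_\infty .
\]
Consider the term $J$ given by $a<b$, and put $c=b-a$. The functions $\phi=\max(\pi_1-a,\pi_2)$ and $\phi'=\max(\pi_1-b,\pi_2)$ have volume at most $V$. Their difference is $c$ on $\{h\ge b\}$ and $0$ elsewhere. Therefore the sets
\[
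\{\phi'>\theta+jc\}\subseteq\{\phi>\theta+jc\}\subseteq\{\phi'>\theta+(j-1)c\},\qquad j\in\Z,
\]
form a chain with $J$-pure pieces. Its average cost over $\theta\in[0,c)$ is at most $2V/c$. Thus $c\mu_J\le2V$.
\end{proof}

For $u\in\R_{\ge0}^{\cJ}$, call $\Pi\in\R^R$ \emph{$u$-separating} if $|\Pi(e)-\Pi(f)|\ge u_J$ whenever $e\in S_J$ and $f\notin S_J$. Such a function encodes cheap chains for all $J$ at once.

\begin{lemma}\label{lem:sep}
Every $u$-separating $\Pi$ satisfies $u_J\mu_J\le\vol(\Pi)$ for all $J$. Conversely, there is a $u$-separating $\Pi$ with $\vol(\Pi)=O(\sum_Ju_J\mu_J)$.
\end{lemma}
\begin{proof}
For $L>0$, the chain of sets $\{\Pi>\theta+jL\}$, $j\in\Z$, has average cost at most $\vol(\Pi)/L$ over $\theta\in[0,L)$. On each of its pieces $\Pi$ varies by less than $L$. We refer to choosing the cheapest such chain as \emph{slicing at spacing $L$}. Slicing at spacing $u_J$ proves the first statement.

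For the second, discard all $J$ with $u_J=0$. Increase the other $u_J$ by bounded factors so that they become distinct integer powers of $4$. We start from $\Pi=0$ and process these $J$ in increasing order of $u_J$. For each processed $J$, we maintain that $\Pi(e)-\Pi(f)$ is at distance at least $u_J$ from $4u_J\Z$ whenever $e\in S_J$ and $f\notin S_J$.

To process $J$, take a chain of cost $\mu_J$ whose pieces lie alternately inside and outside $S_J$. Numbering its pieces in decreasing order gives an integer function $p$ of volume $\mu_J$ whose parity determines membership in $S_J$. By averaging, we can add a constant to $\Pi$ so that $\Pi_0=u_J\lfloor\Pi/u_J\rfloor$ has volume at most $\vol(\Pi)$. Replace $\Pi$ by
\[
\Pi+3\Pi_0+2u_Jp=(\Pi-\Pi_0)+4\Pi_0+2u_Jp .
\]
As $0\le\Pi-\Pi_0<u_J$, the invariant holds for $J$. We have added only multiples of $u_J$, so it still holds for the earlier sets. The new volume is at most $4\vol(\Pi)+2u_J\mu_J$.
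\end{proof}

For positive $u$ we use the inner product $\langle y,y'\rangle_u=\sum_Ju_J^2\,y[J]\,y'[J]$ and its norm $\|\cdot\|_u$. If $u_J\le1$ for all $J$ and $\Pi$ is $u$-separating, then the last two lemmas give
\begin{equation}\label{eq:size}
\|z_X\|_u=O(\vol(\Pi)+\beta)\qquad\text{for every solution $X$.}
\end{equation}

\section{Rounding and sparse cuts}\label{sec:round}

Call $I$ \emph{$D$-dense} if every point of $\conv Z(I)$ is within distance $D$ of $Z(I)$ in the norm $\|\cdot\|_u$. We show that every instance has a cheap decomposition into dense pieces. No symmetry is needed in this section.

\subsection{Completing a partial solution}

A \emph{partial solution} is a pair of disjoint sets $X_1,X_2$ with $X_i$ independent in $M_i$. The first lemma follows the patching arguments used for budgeted matching and matroid intersection \cite{BBGS,GRSZ}.

\begin{lemma}\label{lem:partial}
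There is $q=q(\ell)\ge1$ such that every $\zeta\in\conv Z(I)$ admits a partial solution $X$ with at most $q$ uncovered elements and $\|z_X-\zeta\|_1\le q$.
\end{lemma}
\begin{proof}
Intersect the polytope of Theorem~\ref{thm:mi} with the $\ell$ equations that prescribe $\zeta$, and let $x$ be a vertex. Take a maximal chain of sets with $x(U)=r_1(U)$ and a maximal chain of sets with $(\mathbf 1-x)(U)=r_2(U)$. By uncrossing, each chain spans the tight constraints of its matroid. Form the bipartite multigraph whose nodes are the pieces of the two chains and whose edges are the elements. Its cycle space has dimension at most $\ell$, since $x$ is a vertex.

An element with $x_e\in\{0,1\}$ is a piece by itself in both chains, and we assign it according to $x$. The other elements form a subgraph of minimum degree at least two, because $x$ has an integer sum on each piece. Leave uncovered all edges at nodes of degree at least three, and one edge of each component that is a cycle. These are at most $7\ell$ edges, and the rest form at most $7\ell$ paths.

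Along such a path, $x$ alternates between two values $\alpha$ and $1-\alpha$. So it is the combination, with these weights, of the two alternating assignments of the path. Represent the edges by consecutive unit intervals, and apply Theorem~\ref{thm:sw} to the $2\ell$ measures that count the elements of each $S_j$ in odd and in even positions. Use the assignment of weight $\alpha$ on the resulting intervals and the other assignment elsewhere. Leave uncovered every edge whose closed unit interval contains an endpoint.

In total $O(1)$ elements are uncovered, and the error is $O(1)$. The set $X_1$ has at most one element in each piece of the first chain. This element has $x_e>0$, so it is not spanned by the preceding tight set. Hence $X_1$ is independent, and similarly so is $X_2$.
\end{proof}

The next lemma rests on a monotone form of Brualdi's bijective exchange \cite{Brualdi}. We write $C(A,e)$ for the fundamental circuit of $e$ with respect to $A$.

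\begin{lemma}\label{lem:compare}
Let $A$ be a base of a matroid with rank function $r$. Suppose that $\psi(e)-\psi(f)\le\max\{0,\chi(e)-\chi(f)\}$ for all $e\notin A$ and $f\in C(A,e)$. Then $\hat r(\psi)-\psi(A)\le\hat r(\chi)-\chi(A)$.
\end{lemma}
\begin{proof}
Order the elements by nonincreasing $\psi$, with the elements of $A$ first among ties, and let $A'$ be the greedy base. Join $e\in A'\setminus A$ to $f\in A\setminus A'$ if $f\in C(A,e)$ and $f$ comes after $e$. Then $\psi(e)>\psi(f)$, so $\chi(e)-\chi(f)\ge\psi(e)-\psi(f)$. It suffices to find a perfect matching in this graph, since then $\chi(A')-\chi(A)\ge\psi(A')-\psi(A)$.

Let $T\subseteq A'\setminus A$ have neighborhood $\Gamma$. We claim that $\Gamma\cup(A'\setminus T)$ spans each $e\in T$, by induction along the order. An element of $C(A,e)-e$ outside $\Gamma\cup(A'\setminus T)$ lies in $A\setminus A'$ and precedes $e$. It is therefore spanned by elements of $A'$ that precede $e$, and the claim follows. Thus $\Gamma\cup(A'\setminus T)$ is spanning, so $|\Gamma|\ge|T|$. Hall's theorem applies.
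\end{proof}

Suppose that $\Pi$ takes values in $[0,L]$. For $U\subseteq R$ put
\[
v^-(U)=\int_0^L\delta(U\cap\{\Pi>\theta\})\,d\theta,\qquad
v^+(U)=\int_0^L\delta(U\cup\{\Pi>\theta\})\,d\theta .
\]
By Lemma~\ref{lem:cut}(a), these numbers bound the volume of $\Pi$ in $I[U,X]$ and in $I[R\setminus U,X]$, respectively, for every solution $X$. Submodularity gives
\begin{equation}\label{eq:sides}
v^-(U)+v^+(U)\le\vol(\Pi)+L\delta(U).
\end{equation}

\begin{lemma}\label{lem:layers}
Let $\Pi\colon R\to[0,L]$ be $u$-separating, and let $d>0$. Either $I$ is $O(d+L+\|u\|_\infty)$-dense, or there are nonempty proper subsets $U_t\subset R$, $0\le t\le d$, such that $F(t)=\int_0^t\delta(U_s)\,ds$ satisfies $F(d)\le\vol(\Pi)+qL$ and
\[
v^-(U_t)\ge F(t-L)-qL,\qquad v^+(U_t)\ge F(d)-F(t+L)-qL\qquad(L\le t\le d-L).
\]
\end{lemma}
\begin{proof}
Given $\zeta\in\conv Z(I)$, we try to complete the partial solution $X$ from Lemma~\ref{lem:partial}. Form the usual digraph for matroid partition \cite{Edmonds65}. It has an arc $e\to f$ if, for some $i$, the element $e\notin X_i$ is spanned by $X_i$ in $M_i$ and $f\in C(X_i,e)-e$. The sources are the uncovered elements. The sinks are the elements that are not spanned by $X_i$ for some $i$. Give the arc $e\to f$ the length $\max\{0,\Pi(e)-\Pi(f)\}\le L$.

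Suppose some path from a source to a sink has length at most $d$. Choose a shortest one with the fewest arcs. By the triangle inequality it has no shortcut, and only its last node is a sink. Augmenting along it therefore covers one more element. This changes $z_X[J]$ by at most one plus the number of arcs with exactly one end in $S_J$. On each such arc $\Pi$ changes by at least $u_J$, and the total variation of $\Pi$ on the path is at most $2d+L$. So $z_X$ moves by $O(d+L+\|u\|_\infty)$. At most $q$ augmentations are needed. If they always succeed, we have the first outcome.

Otherwise, fix a partial solution at which we are stuck. Let $\rho$ be the distance from the sources, and put $U_t=\{\rho\le t\}$. For $0\le t\le d$ this set contains the sources and no sink. Sinks exist because some $X_i$ is not a base, so $U_t$ is nonempty and proper.

Let $0\le a\le b\le d$, and let $\chi\colon R\to[0,L]$ agree with $\Pi$ on $\{a-L<\rho\le b+L\}$. Put $\psi=b-\min\{b,\max\{a,\rho\}\}$. If $\psi$ decreases along an arc, then both ends lie in $\{a-L<\rho\le b+L\}$, and the decrease is at most the length of the arc. So Lemma~\ref{lem:compare} applies to $M_i$ restricted to the span of $X_i$, which contains $U_d$. Writing $\delta_i(U)=r_i(U)-|X_i\cap U|$ as before, we get
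\[
\int_a^b\delta_i(U_s)\,ds\le\int_0^L\delta_i(\{\chi>\theta\})\,d\theta .
\]
Now $\delta\le\delta_1+\delta_2\le\delta+q$, so $F(b)-F(a)\le\vol(\chi)+qL$. The three claims follow by taking, in turn,
\begin{itemize}
\item $[a,b]=[0,d]$ and $\chi=\Pi$;
\item $[a,b]=[0,t-L]$, with $\chi=\Pi$ on $U_t$ and $\chi=0$ elsewhere;
\item $[a,b]=[t+L,d]$, with $\chi=L$ on $U_t$ and $\chi=\Pi$ elsewhere.\qedhere
\end{itemize}
\end{proof}

\subsection{Decomposition into dense pieces}

We now apply Seymour's region growing argument for directed graphs \cite{Seymour}, with slack in place of cut size.

\begin{lemma}\label{lem:decomp}
Let $0<u_J\le1$ for all $J$, let $\Pi$ be $u$-separating, and let $W\ge\max\{16,\vol(\Pi)\}$ and $0<\eps\le1$. At every solution $X$ there is a decomposition of price at most $\eps\vol(\Pi)$ with the following properties. Each piece is $O(\eps^{-1}\ln W\ln\ln W)$-dense, $\Pi$ varies by less than $2/\eps$ on each piece, and the volumes of $\Pi$ in the pieces sum to at most $2\vol(\Pi)$.
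\end{lemma}
\begin{proof}
Slice at spacing $L=2/\eps$. This has price at most $\vol(\Pi)/L$, and by Lemma~\ref{lem:cut}(a) it does not increase the total volume.

Put $\alpha=1/(L\ln W)$. Let $\phi(V)=\alpha V\ln V$ for $V\ge1$ and $\phi(V)=0$ for $V<1$. We claim that an instance in which $\Pi$ varies by at most $L$ and has volume $V\le W$ can be decomposed into pieces of the stated density at price at most $\phi(V)$. This suffices. Indeed, $\phi(V)\le V/L$, and by \eqref{eq:sides} the total volume grows by at most $L$ times the price.

We prove the claim by induction on the size of the ground set. If a nonempty proper set has slack $0$, cut there and use \eqref{eq:sides} and the superadditivity of $\phi$. So assume that all such sets have slack at least $1$. Apply Lemma~\ref{lem:layers} with $d=CL\ln W\ln\ln W$, where $C=C(\ell)$ is large. In the first outcome we are done. In the second we have $F(t)\ge t$, and hence $F(d)\le2V$.

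The inequalities of Lemma~\ref{lem:layers} are symmetric under replacing $t$ by $d-t$ and interchanging $v^-$ and $v^+$. So we may assume $F(d/2)\le F(d)/2$. For $(2q+1)L\le t\le d/2-L$, put $w(t)=F(t-L)/2$ and $y(t)=\ln(V/w(t))$. Then $1\le w(t)\le V/2$, and both $v^-(U_t)$ and $v^+(U_t)$ are at least $w(t)$. We show that some such $t$ satisfies
\begin{equation}\label{eq:sparse}
\delta(U_t)\le\tfrac12\alpha\,w(t)y(t).
\end{equation}
Otherwise, since $w$ increases and $y$ decreases, whenever $t$ and $t+2L$ are in the range we have
\[
w(t+2L)\ge w(t)+\tfrac12\int_t^{t+L}\delta(U_s)\,ds\ge w(t)\Bigl(1+\frac{y(t+2L)}{4\ln W}\Bigr).
\]
Thus $y(t)\ge(1+1/(8\ln W))\,y(t+2L)$. As $\ln2\le y\le\ln W$, this can be repeated only $O(\ln W\ln\ln W)$ times, which contradicts the choice of $C$.

Cut at a set $U_t$ satisfying \eqref{eq:sparse}. Write $w=w(t)$, $b=\delta(U_t)$ and $V'=V+Lb$. Then $Lb\le w$, so $V'-w\le V$. By \eqref{eq:sides}, the convexity of $\phi$ and induction, the total price is at most
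\begin{align*}
b+\phi(w)+\phi(V'-w)&\le b+\alpha w\ln w+\alpha(V'-w)\ln V\\
&\le\phi(V)+2b-\alpha w\ln(V/w)\le\phi(V).\qedhere
\end{align*}
\end{proof}

\section{From an unbalanced solution to a balanced one}\label{sec:descent}

We first record how dense pieces yield an improving step.

\begin{lemma}\label{lem:step}
Consider a decomposition at $X$ into $D$-dense pieces, where $D>0$. Let $\zeta\in\R^\ell$ and $0<a\le1$, and suppose that $v=\zeta-z_X$ has $\|v\|_u\ge10D/a^2$. Define $h\in\R^\ell$ by $h\cdot y=\langle v,y\rangle_u/\|v\|_u$. Suppose there are vectors $\Delta_P\in Z(P)-z_X(P)$ with
\[
\sum_Ph\cdot\Delta_P\ge a\sum_P\|\Delta_P\|_u>0 .
\]
Then a change inside one piece adds to $z_X$ a vector $\Delta\ne0$ with $\|v-\Delta\|_u\le\|v\|_u-\frac a4\|\Delta\|_u$.
\end{lemma}
\begin{proof}
Some piece has $h\cdot\Delta_P\ge a\|\Delta_P\|_u>0$. If $\|\Delta_P\|_u\le4D/a$, take $\Delta=\Delta_P$. Otherwise, shorten $\Delta_P$ to length $4D/a$ and use density to obtain an attainable $\Delta$ with $h\cdot\Delta\ge3D$. In both cases $0<\|\Delta\|_u\le5D/a\le\frac a2\|v\|_u$ and $h\cdot\Delta\ge\frac a2\|\Delta\|_u$. Hence $\|v-\Delta\|_u^2\le\|v\|_u^2-\frac a2\|v\|_u\|\Delta\|_u$.
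\end{proof}

\subsection{One scale}

The widths may have very different orders of magnitude. The next proposition keeps the directions of small width fixed, and achieves logarithmic accuracy at the smallest remaining scale.

\begin{proposition}\label{prop:one}
For every $0<c\le1$ there are $0<\gamma\le1$ and $K$, depending only on $\ell$ and $c$, with the following property. Let $\emptyset\ne\cT\subseteq\cJ$ and $m=\min_{J\in\cT}\mu_J$. Assume that $\lambda$, $\beta$ and all $\mu_J$ with $J\notin\cT$ are at most $m/K$. Let $Y$ be a solution with $|z_Y[J]|\ge c\mu_J$ for all $J\in\cT$. Let $\zeta\in\R^\ell$ satisfy $\zeta[J]=z_Y[J]$ for $J\notin\cT$ and $|\zeta[J]|\le\gamma\mu_J$ for $J\in\cT$. Then there is a solution $X$ with
\[
z_X[J]=\zeta[J]\quad(J\notin\cT),\qquad|z_X[J]-\zeta[J]|\le K\lambda\mu_J/m\quad(J\in\cT).
\]
\end{proposition}
\begin{proof}
In this proof, implicit constants may depend on $\ell$ and $c$, but not on the parameters $\theta_0,\gamma,K$ chosen below. Put $u_J=m/\mu_J$ for $J\in\cT$ and $u_J=1$ otherwise, and write $\|\cdot\|=\|\cdot\|_u$. Since all $u_J\le1$, the vector $h$ in Lemma~\ref{lem:step} always has $\|h\|_\infty=O(1)$.

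Consider any chain of cost at most $m$ and any $J$. Reverse the pieces $G$ with $z_Y(G)[J]<0$, and apply Lemma~\ref{lem:width}(a) to the result. This gives $\sum_G|z_Y(G)[J]|\le2\mu_J+O(m)$. Hence, for a constant $C_1=C_1(\ell)$,
\begin{equation}\label{eq:total}
\sum_G\|z_Y(G)\|\le C_1m .
\end{equation}
Take $\theta_0>0$ sufficiently small, and set
\[
\theta_{i+1}=\theta_i^3,\quad p=\lceil4C_1/c\rceil,\quad\gamma=\theta_p^2,\quad T=\lfloor C_1/\gamma\rfloor+1,\quad\eps=\gamma^{T+3}.
\]
Finally, take $K$ sufficiently large in terms of all these numbers.

Apply Lemma~\ref{lem:sep} with separation $u_J$ for $J\in\cT$ and $2/\eps$ for $J\notin\cT$. This gives a $u$-separating $\Pi$ of volume $O(m)=O(N)$. To \emph{refine} a set $G$ at a solution $X$ means to apply Lemma~\ref{lem:decomp} to $I[G,X]$, $\Pi$ and $\eps$. The price is at most $\gamma^{T+2}m$. The pieces have total volume $O(m)$, are $O(\lambda/\eps)$-dense, and are $J$-pure for all $J\notin\cT$. Every change below takes place inside a set that is $J$-pure for all $J\notin\cT$. So $z_X[J]=\zeta[J]$ holds throughout for these $J$.

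\medskip\noindent\emph{Step 1: a chain that cannot be split.}
Put $\kappa_i=\gamma^{T+1-i}m$. Apply Lemma~\ref{lem:sep} with separation $1$ outside $\cT$ and $0$ on $\cT$, and slice at spacing $1$. This gives a chain of cost $O(m/K)\le\kappa_0$ whose pieces are $J$-pure for all $J\notin\cT$.

In round $i=1,2,\dots$, look for consecutive members $F\subset F'$ and a set $F\subset U\subset F'$ with $\delta(U)\le\kappa_i$ such that $z_Y(U\setminus F)$ and $z_Y(F'\setminus U)$ both have norm greater than $\gamma m$. If there is such a set, add it to the chain. Otherwise stop. Each addition increases the number of pieces $G$ with $\|z_Y(G)\|>\gamma m$. By \eqref{eq:total}, we stop in some round $i\le T$.

Let $\cC$ be the final chain and $\kappa=\kappa_i$. Then $\gamma^Tm\le\kappa\le\gamma m$, $\cost(\cC)\le2\gamma\kappa$ and $\beta\le\gamma\kappa$. For consecutive members $F\subset F'$ and $F\subseteq U\subseteq F'$,
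\begin{equation}\label{eq:nosplit}
\delta(U)\le\kappa\quad\Longrightarrow\quad\min\{\|z_Y(U\setminus F)\|,\|z_Y(F'\setminus U)\|\}\le\gamma m .
\end{equation}
By \eqref{eq:total}, there is $\theta\in\{\theta_0,\dots,\theta_{p-1}\}$ such that the norms $\|z_Y(G)\|$ lying in $(\theta^3m,\theta m]$ sum to at most $cm/4$. Call the corresponding pieces of $\cC$ \emph{medium}. Call the other pieces \emph{small} or \emph{large}, according to whether the norm is below or above this interval. Note that $\gamma\le\theta^6$.

\medskip\noindent\emph{Step 2: a starting solution.}
Begin with $X=Y$. We first make $\|z_X(G)\|<\gamma m$ for every medium or large piece $G$. Suppose that $\|z_X(G)\|\ge\gamma m$, and refine $G$. The asymmetries of the resulting pieces sum to $O(\gamma^2m)$. Take $h$ as in Lemma~\ref{lem:step} for the instance $I[G,X]$ and the target $0$. Lemma~\ref{lem:width}(b) and \eqref{eq:size} give vectors $\Delta_P$ with
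\[
\sum_Ph\cdot\Delta_P\ge\|z_X(G)\|-O(\gamma^2m)\ge\gamma m/2,\qquad\sum_P\|\Delta_P\|=O(m).
\]
Since $m\ge K\lambda$, Lemma~\ref{lem:step} applies with $a=\Omega(\gamma)$ and decreases $\|z_X(G)\|$. There are finitely many solutions, so this process ends. There are $O(\theta^{-3})$ medium or large pieces, so their norms $\|z_X(G)\|$ now sum to $O(\theta^3m)$.

Next apply Corollary~\ref{cor:signs} to the pieces of $\cC$ in their order, using the vector $z_Y(G)$ for a small piece and $0$ for every other piece. Reverse the small pieces with negative sign, and call the resulting solution $X^0$. By Lemma~\ref{lem:flip}, $\|z_{X^0}\|=O(\theta^3m)$. Also $\|\zeta\|=O(\gamma m)$.

Let $\cC'$ be the subchain of $\cC$ formed by $\emptyset$, $R$, the members at which the sign changes, and the two ends of each large piece. It has $O(1/\theta)$ pieces. These are the large pieces and some further sets $H$, on each of which the sign is constant. Hence, for every $J$,
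\begin{equation}\label{eq:small}
u_J\Bigl|\sum_{G\text{ small}}z_Y(G)[J]\Bigr|\le u_J\sum_H|z_{X^0}(H)[J]|+O(\theta^3m).
\end{equation}

\medskip\noindent\emph{Step 3: the widths survive refinement.}
Let $X$ be any solution with
\begin{equation}\label{eq:near}
\sum_H\|z_X(H)-z_{X^0}(H)\|\le\theta m .
\end{equation}
Cut along $\cC'$ and refine all its pieces at $X$. This is a decomposition of price at most $3\gamma\kappa$. We claim that its pieces $P$ satisfy
\begin{equation}\label{eq:survive}
\sum_P\mu_J(P)\ge c\mu_J/8\qquad\text{for every $J\in\cT$.}
\end{equation}
By \eqref{eq:small}, \eqref{eq:near}, \eqref{eq:dec} and Lemma~\ref{lem:width}(a),
\begin{equation}\label{eq:small2}
u_J\Bigl|\sum_{G\text{ small}}z_Y(G)[J]\Bigr|\le2u_J\sum_H\sum_{P\subseteq H}\mu_J(P)+O(\theta m).
\end{equation}

Now let $G=F'\setminus F$ be large. In each $P\subseteq G$ take a chain of cost $\mu_J(P)$ with $J$-pure pieces. Concatenating these chains gives nested subsets of $R$, running from $F$ to $F'$, with $J$-pure differences. Call such a set \emph{cheap} if its slack in $I$ is at most $\kappa$. By \eqref{eq:dec}, both ends of every $P$ have slack at most $3\gamma\kappa\le\kappa/4$. So by Lemma~\ref{lem:cut}(b), a set that is not cheap has slack at most twice that of the corresponding set in its piece $P$.

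Let $U^-$ be the last cheap set with $\|z_Y(U^-\setminus F)\|\le\gamma m$. It is not $F'$, because $G$ is large. Let $U^+$ be the next cheap set. By \eqref{eq:nosplit}, $\|z_Y(F'\setminus U^+)\|\le\gamma m$. Apply \eqref{eq:imb} to the solution $Y$ of $I$ and the sets from $U^-$ to $U^+$. This gives
\[
|z_Y(U^+\setminus U^-)[J]|\le\beta+4\kappa+4\sum_{P\subseteq G}\mu_J(P).
\]
Thus $u_J|z_Y(G)[J]|\le4u_J\sum_{P\subseteq G}\mu_J(P)+O(\gamma m)$. Sum this over the $O(1/\theta)$ large pieces, and add \eqref{eq:small2} and the contribution of the medium pieces. We obtain
\[
cm\le u_J|z_Y[J]|\le4u_J\sum_P\mu_J(P)+cm/4+O(\theta m).
\]
Since $\theta_0$ is small, this proves \eqref{eq:survive}.

\medskip\noindent\emph{Step 4: descent.}
Let $X$ satisfy \eqref{eq:near} and $0<\|\zeta-z_X\|\le\|\zeta-z_{X^0}\|$. Take the decomposition of Step 3, and take $v$ and $h$ as in Lemma~\ref{lem:step}. Let $h=\sum_Jc_J\mathbf 1_J$ be the level expansion. As $v[J]=0$ for $J\notin\cT$,
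\[
\|v\|=h\cdot v=\sum_{J\in\cT}c_Jv[J]\le\|v\|\sum_{J\in\cT}|c_J|\mu_J/m .
\]
So some $J\in\cT$ has $|c_J|\mu_J\ge m/\ell$. Apply Lemma~\ref{lem:width}(b) in every piece. By \eqref{eq:survive} and $\|z_X\|=O(\theta^3m)$, we obtain vectors $\Delta_P$ with
\[
\sum_Ph\cdot\Delta_P\ge\frac{cm}{16\ell}-O(\gamma m)-\|z_X\|\ge\frac{cm}{32\ell}.
\]
By \eqref{eq:size}, $\sum_P\|\Delta_P\|=O(m/\theta)$. Hence Lemma~\ref{lem:step} applies with a fixed $a=\Omega(\theta)$ as long as $\|v\|>K\lambda$.

Start from $X^0$ and repeat this step. By Lemma~\ref{lem:step}, the norms of all steps sum to at most
\[
\frac4a\|\zeta-z_{X^0}\|=O(\theta^2m)\le\theta m .
\]
Each step lies inside one piece of $\cC'$, so \eqref{eq:near} is maintained. The distance to $\zeta$ strictly decreases, so the process ends with $\|\zeta-z_X\|\le K\lambda$.
\end{proof}

\subsection{All scales}

Call a solution $Y$ \emph{$(c,\tau)$-generic} if $|z_Y[J]|\ge c\mu_J$ for every $J$ with $\mu_J>\tau$.

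\begin{proposition}\label{prop:all}
Let $0<c\le1$ and $\tau\ge\max\{\lambda,\beta\}$. If $I$ has a $(c,\tau)$-generic solution, then it has a solution with $\|z_X\|_\infty=O(\tau)$, where the constant depends only on $\ell$ and $c$.
\end{proposition}
\begin{proof}
Put $c_1=c$. For $i\le|\cJ|$, let $\gamma_i$ and $K_i$ be given by Proposition~\ref{prop:one} for $c_i$, and put $c_{i+1}=\gamma_ic_i/24$. Take $K$ large in terms of all these constants.

List $\tau$ and the widths exceeding $\tau$ in increasing order, and break the list wherever two consecutive entries have ratio at least $K$. This divides $\cJ$ into groups $\cJ_0,\dots,\cJ_p$. Here $\cJ_0$ consists of the sets grouped with $\tau$ and those of width at most $\tau$. The widths in $\cJ_0$ are $O(\tau)$, and within each other group they have bounded ratios. For $i\ge1$, let $\cT_i=\cJ_i\cup\dots\cup\cJ_p$ and let $m_i$ be the least width in $\cJ_i$. Put $\cT_{p+1}=\emptyset$.

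We find solutions $Y_1,\dots,Y_{p+1}$ with $|z_{Y_i}[J]|=O(\tau)$ for $J\notin\cT_i$ and $|z_{Y_i}[J]|\ge c_i\mu_J$ for $J\in\cT_i$. The last one proves the proposition. By Lemma~\ref{lem:width}(a), the generic solution serves as $Y_1$.

Given $Y=Y_i$, choose $\zeta^0\in\R^\ell$ with $\zeta^0[J]=z_Y[J]$ for all $J\notin\cT_i$. This is a consistent system with a $0/1$ matrix. So we may take $\|\zeta^0\|_1\le C\max_{J\notin\cT_i}|z_Y[J]|$ with $C=C(\ell)$, and $\zeta^0=0$ if there are no equations. This bound is $O(\tau)$, and by Lemma~\ref{lem:width}(a) it is also at most $3Cm_i/K$. If $i<p$, choose $\zeta^1$ in the same way for $\cT_{i+1}$, so that $\|\zeta^1\|_1\le3Cm_{i+1}/K$. If $i=p$, put $\zeta^1=z_Y$. Let
\[
\zeta=\zeta^0+\frac{\gamma_i}6(z_Y-\zeta^1).
\]
Then $\zeta[J]=\zeta^0[J]$ for $J\notin\cT_{i+1}$, and $2c_{i+1}\mu_J\le|\zeta[J]|\le\gamma_i\mu_J$ for $J\in\cT_{i+1}$. Proposition~\ref{prop:one} applies with $\cT=\cT_i$. Its error $K_i\lambda\mu_J/m_i$ is $O(\tau)$ for $J\in\cJ_i$, and at most $c_{i+1}\mu_J$ for $J\in\cT_{i+1}$. So its solution serves as $Y_{i+1}$.
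\end{proof}

\section{Equitable partitions}\label{sec:final}

\subsection{Two bases}

An instance may fail to have a generic solution. We show that it then has a cut of constant slack that makes progress.

Fix $\tau\ge1$. Call $u\in[0,1/\tau]^{\cJ}$ \emph{admissible} for $I$ if there is a $u$-separating function of volume at most $1$. Let $\Phi(I)$ be the maximum of $\prod_Ju_J$ over all admissible $u$. The maximum exists because the admissible vectors form a finite union of polytopes. By Lemma~\ref{lem:cut}(a), $\Phi(I[P,X])\ge\Phi(I)$ for all $P$ and $X$.

\begin{lemma}\label{lem:generic}
There are positive constants $c,\eta,C_2,\tau_0$, depending only on $\ell$, such that for $\tau\ge\max\{\tau_0,4\beta\}$ one of the following holds.
\begin{enumerate}
\item[(i)] $I$ has a $(c,2\tau)$-generic solution.
\item[(ii)] Some nonempty proper $U\subset R$ has $\delta(U)=0$.
\item[(iii)] Some nonempty proper $U\subset R$ has $\delta(U)\le C_2$, and for every solution $X$ both $\Phi(I[U,X])$ and $\Phi(I[R\setminus U,X])$ are at least $\Phi(I)/(1-\eta)$.
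\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ attain $\Phi(I)$, with separating function $\Pi$. By Lemma~\ref{lem:sep}, $u_J\le2/(\mu_J+\tau)$ for all $J$, and some admissible vector has all its coordinates $\Omega(1/(\mu_J+\tau))$. Maximality of the product then gives $u_J=\Omega(1/(\mu_J+\tau))$ for all $J$. We may assume that some $\mu_J>2\tau$, as otherwise (i) is vacuous. For this $J$ we have $u_J<1/(2\tau)$.

Let $n$ be the number of sets $J$ with $\mu_J>2\tau$. For each of them, Lemma~\ref{lem:width} gives $z^J\in Z(I)$ with $z^J[J]\ge\mu_J/4$. Combine these vectors with independent uniform coefficients from $[0,1]$ to obtain a vector $y$. For each such $J$, the probability that $|y[J]|<\mu_J/(16n)$ is at most $1/(2n)$. Choose the coefficients so that none of these events occurs, and divide by their sum. This gives $\zeta\in\conv Z(I)$ with $|\zeta[J]|\ge\mu_J/(16n^2)$ for all these $J$. Consequently, there is a constant $D=D(\ell)>0$ such that (i) holds if $I$ is $D$-dense.

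Assume that $I$ is not $D$-dense and that (ii) fails. Choose constants $d>0$ small and $\tau_0$ large, and then $L_0>0$ with $L_0\le d^2/48$ and $(q+1)L_0\le d/12$. We can do so in such a way that the first outcome of Lemma~\ref{lem:layers} with $L=L_0$ would imply $D$-density. Normalize $\Pi$ to have minimum $0$, and let $L$ be its maximum.

Suppose that $L\ge L_0$. Some $\theta\in[L/3,2L/3]$ has $\delta(\{\Pi>\theta\})\le3/L_0$, and we cut there. Every level in $[0,L)$ has slack at least $1$. So by Lemma~\ref{lem:cut}(a), the volume on each side is at most $1-L_0/3$.

Suppose that $L<L_0$, and take the sets $U_t$ from Lemma~\ref{lem:layers}. Since $F(d)\le2$, some $t\in[d/3,2d/3]$ has $\delta(U_t)\le6/d$. Both $v^-(U_t)$ and $v^+(U_t)$ are at least $d/3-(q+1)L_0\ge d/4$. By \eqref{eq:sides}, both are at most $1+6L_0/d-d/4\le1-d/8$.

In either case the volume on each side is at most $1-\eta$, for a constant $0<\eta\le1/2$. On each side, $\Pi/(1-\eta)$ shows that the vector with coordinates $\min\{u_J/(1-\eta),1/\tau\}$ is admissible. At least one coordinate grows by the full factor, so (iii) holds.
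\end{proof}

\begin{theorem}\label{thm:two}
If the ground set of a matroid $M$ is a disjoint union of two bases, then it has a partition $X$ into two bases with $\|z_X\|_\infty=O(\ln N\ln\ln N)$.
\end{theorem}
\begin{proof}
Let $\tau=C\lambda$ for a large $C=C(\ell)$. Start with $I=(M,M)$ and any solution, and process instances recursively using Lemma~\ref{lem:generic}. In case (i), replace the current solution of the instance by one from Proposition~\ref{prop:all}. In cases (ii) and (iii), first process $I[U,X]$. Then process $I[R\setminus U,X']$, where $X'$ is the updated solution. The ground sets shrink, so the recursion ends.

At the root, $\beta=0$ and $\mu_J\le2N$, so $\Phi=\Omega((N+\tau)^{-|\cJ|})$. Along a branch of the recursion, $\Phi$ never decreases and never exceeds $\tau^{-|\cJ|}$. So a branch contains $O(\ln N)$ cuts of type (iii), and the slacks of all its cuts sum to $O(\ln N)$. These constants do not depend on $C$. By Lemma~\ref{lem:cut}(c), every instance that we meet has $\beta=O(\ln N)\le\tau/4$. Thus Lemma~\ref{lem:generic} does apply at each step.

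Let $X$ be the final solution. The ground sets at the leaves of the recursion are the pieces of a chain. Each piece $P$ has $\|z_X(P)\|_\infty=O(\lambda)$. Applying Lemma~\ref{lem:cut}(b) along a branch shows that each member of this chain has slack $O(\ln N)$ in $(M,M)$.

Choose signs for the pieces by Corollary~\ref{cor:signs}, so that the signed sum of the vectors $z_X(P)$ is $O(\lambda)$. The members at which the sign changes form a chain of cost $O(\ln N)$. Reverse its pieces of negative sign. By Lemma~\ref{lem:flip}, the vector of the resulting solution is within $O(\ln N)$ of the signed sum.
\end{proof}

\subsection{Any number of bases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{ALRV,BLRT}, we rebalance two bases at a time. For a base $B$, let $n(B)=(|B\cap S_j|)_{j\le\ell}$. Choose a partition into bases that minimizes $\sum_i\|n(B_i)\|_2^2$, and put $n^*=\max_i\|n(B_i)\|_1$. For $i\ne i'$, the parallelogram law shows that $(B_i,B_{i'})$ minimizes $\|z_X\|_2$ among the partitions $X$ of $B_i\cup B_{i'}$ into two bases. Apply Theorem~\ref{thm:two} to this restriction, with $N=\max\{16,2n^*\}$. It gives
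\[
\|n(B_i)-n(B_{i'})\|_2=O(\ln N\ln\ln N).
\]
Averaging over $i'$ gives $\bigl||B_i\cap S_j|-|S_j|/k\bigr|=O(\ln N\ln\ln N)$ for all $i$ and $j$. In particular, $n^*\le\sigma+O(\ln N\ln\ln N)$. Hence $N=O(\sigma)$, and the theorem follows.
\end{proof}

The theorem has a direct consequence for fair division under a matroid constraint \cite{BB}. In it, the matroid may distinguish between goods of the same type.

\begin{corollary}
Let a set of goods of $\ell$ types be a disjoint union of $k$ bases of a matroid of rank $r\ge16$. Suppose that each of $k$ agents has a monotone valuation that depends only on the numbers of goods of each type. Then all goods can be allocated, one base per agent, so that any envy towards a bundle disappears after removing $O(\ln r\ln\ln r)$ goods from that bundle.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the types. For any two bundles, removing at most $2C_\ell\ln r\ln\ln r$ goods of each type from the second leaves it with no more goods of any type than the first.
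\end{proof}

\end{document}
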